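\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\apl}{A_{PL}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\wsk}{W\setminus K}
\newcommand{\delw}{\partial W}
\newcommand{\delk}{\partial_W K}
\newcommand{\hoker}{\operatorname{hoker}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[The rational model of a complement]{The rational model of the
complement of a subpolyhedron: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a subpolyhedron of a compact manifold with boundary $W$.
Cordova Bulens, Lambrechts and Stanley proved that, under an unknotting
condition, a truncated mapping cone is a rational model of $\wsk$.
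We give a shorter and more elementary proof of their theorem in its full
range. It rests on Poincar\'e duality for the open manifold
$W\setminus(K\cup\delw)$ and on linear algebra, and it uses no regular
neighborhood, Sullivan model or lifting argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a compact triangulated (that is, PL) manifold of dimension
$n$, whose boundary may be empty. Let $K\subsetneq W$ be a subpolyhedron
and put $\delk=K\cap\delw$. The problem considered here is to recover the
rational homotopy type of $\wsk$ from that of the square of inclusions
\begin{equation}\label{D:square}
\vcenter{\xymatrix{\delk\ar[r]\ar[d]&\delw\ar[d]\\ K\ar[r]&W.}}
\end{equation}

For closed manifolds and high codimension this was done by Lambrechts and
Stanley \cite[Theorems 1.2 and 1.4]{LS:PE}. Cordova Bulens, Lambrechts
and Stanley then treated manifolds with boundary. Our purpose is to give
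a simpler proof of their main result \cite[Theorem 1.1]{CLS}.

\begin{theo}[see Theorem \ref{T:model} and Corollary \ref{C:inv}]
\label{T:intro1}
If $W$ is simply connected and $n\geq 2\dim K+3$, then the rational
homotopy type of the square \eqref{D:square} determines that of $\wsk$,
and every CDGA model of the square yields an explicit CDGA model of
$\wsk$.
\end{theo}

We also reprove the stronger form \cite[Theorem 4.5 and Corollary
4.6]{CLS}, in which connectivity makes up for a lower codimension.

\begin{theo}[see Theorem \ref{T:model} and Corollary \ref{C:inv}]
\label{T:intro2}
Let $W$ be connected and oriented and let $k=\dim K$. Suppose that
$H_{\leq r}(W,K;\bq)=0$ and $H_{\leq r}(\delw,\delk;\bq)=0$ for an integer
$r\geq 2k-n+2$. Then the rational homotopy type of \eqref{D:square}
determines that of the inclusion $\wsk\hookrightarrow W$. This inclusion
has a CDGA model
\[A\longrightarrow\tau^{\leq n-r-1}\bigl(A\oplus_{\varphi^!}sQ\bigr),\]
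where $A$ is a model of $W$ and $\varphi^!\colon Q\to A$ is dual to a
model of the map of pairs $(K,\delk)\to(W,\delw)$.
\end{theo}

The proof in \cite{CLS} has two halves. The first identifies the
restriction $\apl(W)\to\apl(\wsk)$ as a morphism of dgmodules. Extending
\cite[Theorem 6.3]{LS:rem}, it uses a regular neighborhood with its
boundary cut into pieces, a variant of $\apl$ with strict excision, and
three strictly compatible duality morphisms. The second half builds a
minimal relative Sullivan model of the restriction, bounds the degrees of
its generators, and maps it to the mapping cone by a lifting argument. We
replace both halves.

\begin{itemize}
\item It is enough to identify the \emph{dgmodule} $\apl(\wsk)$. The
restriction is determined by the image of $1$, which is the only nonzero
cocycle of degree $0$ up to a scalar. Identifying the dgmodule takes a
single application of Poincar\'e duality.
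\item The Sullivan model can be replaced by a second mapping cone,
\emph{truncated one degree higher}. Put $q=n-k-1$. The two algebras to be
compared can be taken to vanish in degrees $\geq 2q$, whereas the Leibniz
rule in the cone can only fail in degrees $>2q$. The cone truncated in
degree $2q$ is therefore a CDGA that maps to both.
\end{itemize}

The model itself and the product on a mapping cone are due to
\cite{LS:PE,CLS}. We also keep from the proof of \cite[Theorem 4.5]{CLS}
the remark that a module map can be multiplicative for degree reasons.
No result of those papers is assumed.

Section \ref{S:alg} contains the algebra, ending with the comparison
result, Proposition \ref{P:compare}. Section \ref{S:dual} contains the
duality. The two are combined in Section \ref{S:model}.

\section{Truncations, mapping cones, and comparison of CDGAs}
\label{S:alg}

After fixing notation and recording a few elementary constructions, we
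show that, in a range of degrees, a CDGA under $A$ is determined by its
underlying $A$-dgmodule.

\subsection{Rational homotopy theory}
All coefficients are rational. Commutative differential graded algebras
(CDGAs) are non-negatively graded, and dgmodules are $\mathbb Z$-graded.
A CDGA $A$ is \emph{connected} if $A^0=\bq$. Two objects, morphisms or
commutative squares are \emph{weakly equivalent}, written $\simeq$, if a
finite zigzag of quasi-isomorphisms joins them.

We use the following properties of Sullivan's functor $\apl$
\cite[\S10]{FHT}. It turns an inclusion $Y\subset X$ into a surjection,
whose kernel is denoted by $\apl(X,Y)$. There are natural isomorphisms
$H(\apl(X,Y))\cong H^*(X,Y)$, compatible with products. A \emph{CDGA
model} of a space, map or square is anything weakly equivalent to its
image under $\apl$. By \emph{rational homotopy type} we mean the weak
equivalence class of that image. For simply connected spaces of finite
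type this is the usual notion.

\subsection{Cones, homotopy kernels and homotopy pullbacks}
We set $(s^jR)^i=R^{i+j}$ and use the Koszul sign rule. The mapping cone
and the homotopy kernel of a dgmodule morphism $f\colon X\to Y$ are
\begin{align*}
C(f)&=Y\oplus_f sX, & d(y,sx)&=(dy+f(x),-s\,dx),\\
\hoker f&=s^{-1}Y\oplus X, & d(s^{-1}y,x)&=(s^{-1}(f(x)-dy),dx).
\end{align*}
Both preserve weak equivalences of morphisms. If $f$ is injective then
$C(f)\to\operatorname{coker}f$ is a quasi-isomorphism, and if $f$ is
surjective then so is $\ker f\to\hoker f$.

The homotopy pullback of $X\xrightarrow{f}Z\xleftarrow{g}Y$ is
\[X\times^h_ZY=\{(x,\gamma,y):\gamma\in Z\otimes\Lambda(t,dt),\
\gamma(0)=f(x),\ \gamma(1)=g(y)\}.\]
This makes sense for dgmodules, for CDGAs and, corner by corner, for
squares of CDGAs. The projections to $X$ and $Y$ are surjective. The
first is a quasi-isomorphism if $g$ is one, and the second if $f$ is one.
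This gives a standard lemma, which goes back to K.~Brown \cite{Br}.

\begin{lem}\label{L:span}
If $X$ and $Y$ are weakly equivalent dgmodules, or weakly equivalent
squares of CDGAs, then there are quasi-isomorphisms $X\leftarrow Z\to Y$
of which the second is surjective.
\end{lem}

\begin{proof}
Induct on the length of the zigzag. Given quasi-isomorphisms
$X\leftarrow Z\to Y'$, absorb a further arrow $Y'\to Y$ by composition,
and a further arrow $Y'\leftarrow Y$ by replacing $Z$ with
$Z\times^h_{Y'}Y$. Ending the zigzag with the identity $Y\leftarrow Y$
gives the surjectivity.
\end{proof}

\subsection{Truncations}

\begin{de}
A \emph{truncation} $\tau^{\leq m}R$ of an $A$-dgmodule $R$ is its
quotient by a subdgmodule of the form $I=S\oplus R^{>m}$, where $S$ is a
complement of the cocycles in $R^m$.
\end{de}

This is the notion used in \cite{CLS}. Since $H(I)\cong H^{>m}(R)$, the
projection $R\to\tau^{\leq m}R$ is a quasi-isomorphism whenever
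$H^{>m}(R)=0$. A truncation of a CDGA, viewed as a module over itself, is
again a CDGA.

The next lemma is folklore. Each part consists in choosing one
complement.

\begin{lem}\label{L:cut}
Let $A$ be a CDGA and let $R$ be an $A$-dgmodule.
\begin{enumerate}
\item[(a)] If $H^0(A)=\bq$, then $A$ has a connected sub-CDGA whose
inclusion is a quasi-isomorphism.
\item[(b)] If $A$ is connected and $H^{<p}(R)=0$, then $R$ has a
subdgmodule $Q$ with $Q^{<p}=0$ whose inclusion is a quasi-isomorphism.
\item[(c)] If $A$ is connected, then $R$ has a truncation in every degree.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) take $\bq\oplus S\oplus A^{>1}$, where $A^1=dA^0\oplus S$. For (b)
take $Q=S\oplus R^{>p}$, where $R^p=dR^{p-1}\oplus S$. In both cases the
quotient complex is acyclic. In (b) and (c), a subspace
$S\oplus R^{>m}$ with $S\subset R^m$ is a subdgmodule because $A^0=\bq$.
\end{proof}

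\subsection{The semi-trivial product on a mapping cone}
Let $f\colon Q\to A$ be a morphism of $A$-dgmodules. Following
\cite[Section 4]{LS:PE}, we make $C(f)=A\oplus sQ$ a graded commutative
algebra by using the action of $A$ and setting $sQ\cdot sQ=0$. This is
the \emph{semi-trivial} product.

\begin{lem}\label{L:cone}
Suppose that $Q^{\leq q}=0$ with $q\geq1$, and let $0\leq m\leq 2q$. Then
the semi-trivial product makes every truncation $\tau^{\leq m}C(f)$ a
CDGA, and $A\to\tau^{\leq m}C(f)$ is a CDGA morphism.
\end{lem}

\begin{proof}
Write the truncation as $C(f)/I$. As $sQ$ lies in degrees $\geq q\geq 1$,
we have $sQ\cdot I\subset C(f)^{>m}\subset I$, so the subdgmodule $I$ is
an ideal. The Leibniz rule holds when one factor is in $A$, since $C(f)$
is an $A$-dgmodule. For two factors in $sQ$ it is an equation in degree
at least $2q+1$, where the truncation is zero.
\end{proof}

\subsection{From dgmodule equivalences to CDGA equivalences}

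\begin{prop}\label{P:compare}
Let $q\geq1$, let $A$ be a connected CDGA, and let
$\iota_1\colon A\to T_1$ and $\iota_2\colon A\to T_2$ be CDGA morphisms.
Assume that
\begin{enumerate}
\item[(1)] $T_1\simeq T_2$ as $A$-dgmodules;
\item[(2)] $H^i(\iota_1)$ is bijective for $i<q$ and injective for $i=q$;
\item[(3)] $T_1^{\geq 2q}=0$ and $T_2^{\geq 2q}=0$.
\end{enumerate}
Then there are a CDGA morphism $A\to E$ and CDGA quasi-isomorphisms
$T_1\leftarrow E\to T_2$ under $A$.
\end{prop}

\begin{proof}
By Lemma \ref{L:span} there are quasi-isomorphisms of $A$-dgmodules
$g_i\colon M\to T_i$, for $i=1,2$. By (1) and (2), the cocycles of degree
$0$ in $T_i$ form the line $\bq\cdot 1$. Choose a cocycle $e\in M^0$ with
nonzero class, and rescale each $g_i$ so that $g_i(e)=1$. Then
\[u\colon A\to M,\qquad u(a)=ae,\]
is a dgmodule morphism with $g_iu=\iota_i$.

By (2), $H^{\leq q}(\hoker u)=0$. Lemma \ref{L:cut}(b) gives a
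quasi-isomorphic subdgmodule $Q\subset\hoker u$ with $Q^{\leq q}=0$. Let
$f\colon Q\to A$ be the restriction of the projection $\hoker u\to A$.
The dgmodule morphism
\[C(\hoker u\to A)\longrightarrow M,\qquad
\bigl(a,s(s^{-1}m,a')\bigr)\longmapsto u(a)+m,\]
is surjective, and its kernel is isomorphic to the cone of the identity
of $A$. Hence it restricts to a quasi-isomorphism $h\colon C(f)\to M$
extending $u$.

The quasi-isomorphisms $h_i=g_ih\colon C(f)\to T_i$ are $A$-linear and
extend $\iota_i$, so $h_i(xy)=h_i(x)h_i(y)$ when $x$ or $y$ lies in $A$.
When $x,y\in sQ$ both sides have degree at least $2q$ and vanish by (3).
Thus $h_i$ is multiplicative.

Finally let $E=\tau^{\leq 2q}C(f)$, which exists by Lemma \ref{L:cut}(c)
and is a CDGA under $A$ by Lemma \ref{L:cone}. The projection $C(f)\to E$
is a quasi-isomorphism because $H^{>2q}(C(f))\cong H^{>2q}(T_1)=0$. Its
kernel lies in degrees $\geq 2q$, so by (3) both $h_1$ and $h_2$ factor
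through $E$.
\end{proof}

\section{Lefschetz duality through compact supports}\label{S:dual}

Here we identify $\apl(\wsk)$ as a dgmodule over $\apl(W)$. From now on
$W$ is connected and oriented, and $L=K\cup\delw$. For a dgmodule $R$ we
write $R^\vee$ for the shifted linear dual $s^{-n}\hom(R,\bq)$, so that
$(R^\vee)^i=\hom(R^{n-i},\bq)$. This is an exact contravariant functor on
dgmodules, and it preserves quasi-isomorphisms.

We use Poincar\'e duality in the following form, obtained by dualizing
\cite[Theorem 3.35]{Hat}. If $U$ is an oriented $n$-manifold without
boundary, the cup product and the orientation
$\int\colon H^n_c(U)\to\bq$ give isomorphisms
\begin{equation}\label{E:PD}
H^i(U)\xrightarrow{\ \cong\ }\hom(H^{n-i}_c(U),\bq),\qquad
x\longmapsto\Bigl(y\mapsto\int xy\Bigr).
\end{equation}

\begin{prop}\label{P:dual}
The $\apl(W)$-dgmodules $\apl(\wsk)$ and $\apl(W,L)^\vee$ are weakly
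equivalent.
\end{prop}

\begin{proof}
Put $U=W\setminus L$. As $V$ runs over the open neighborhoods of $L$ in
$W$, consider the morphisms of $\apl(W)$-dgmodules
\[\apl(W,L)\longleftarrow\bigcup_V\apl(W,V)\longrightarrow
\bigcup_V\apl(U,U\cap V)=:A_c(U).\]
Cohomology commutes with directed unions. So the left arrow is a
quasi-isomorphism because the subpolyhedron $L$ has a basis of
neighborhoods that deformation retract onto it, and the right arrow is
one by excision.

The sets $W\setminus V$ are exactly the compact subsets of $U$. Hence
$A_c(U)$ is an ideal of $\apl(U)$ with cohomology $H^*_c(U)$. Represent
$\int$ by a cocycle $\epsilon\in A_c(U)^\vee$ of degree $0$. By
\eqref{E:PD}, the dgmodule morphism $\apl(U)\to A_c(U)^\vee$,
$x\mapsto x\epsilon$, is a quasi-isomorphism. Since $U$ is the interior
of the manifold $\wsk$, the inclusion $U\subset\wsk$ is a homotopy
equivalence. Altogether,
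\[\apl(\wsk)\simeq\apl(U)\simeq A_c(U)^\vee\simeq\apl(W,L)^\vee.\qedhere\]
\end{proof}

\section{The rational model of the complement}\label{S:model}

We now read Proposition \ref{P:dual} in an arbitrary model and apply
Proposition \ref{P:compare}. Fix a CDGA model
\[\cS=\vcenter{\xymatrix{A\ar[r]^{\varphi}\ar[d]_{\alpha}&B\ar[d]^{\beta}\\
\partial A\ar[r]&\partial B}}\]
of \eqref{D:square}, in which $A$, $B$, $\partial A$, $\partial B$
correspond to $W$, $K$, $\delw$, $\delk$. It induces a morphism of
$A$-dgmodules $\bar\varphi\colon\hoker\alpha\to\hoker\beta$, with dual
\[\bar\varphi^\vee\colon(\hoker\beta)^\vee\longrightarrow
(\hoker\alpha)^\vee.\]

\subsection{The dgmodule model}
By Lemma \ref{L:span}, some square $\hat\cS$ maps by quasi-isomorphisms
to $\cS$ and onto the image of \eqref{D:square} under $\apl$. In the top
left corner we obtain
\begin{equation}\label{E:Ahat}
A\xleftarrow{\ \simeq\ }\hat A\xrightarrow{\ \simeq\ }\apl(W),
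\end{equation}
with the second arrow surjective.

\begin{prop}\label{P:module}
The $\hat A$-dgmodules $C(\bar\varphi^\vee)$ and $\apl(\wsk)$ are weakly
equivalent.
\end{prop}

\begin{proof}
The morphism $\bar\varphi$ is natural in the square. Passing through
$\hat\cS$, and replacing homotopy kernels of surjections by kernels, we
see that it is weakly equivalent over $\hat A$ to
$\apl(W,\delw)\to\apl(K,\delk)$. By excision it is therefore weakly
equivalent to the surjection $\apl(W,\delw)\to\apl(L,\delw)$, whose
kernel is $\apl(W,L)$. The dual of this surjection is an injection with
cokernel $\apl(W,L)^\vee$. So $C(\bar\varphi^\vee)\simeq\apl(W,L)^\vee$,
and Proposition \ref{P:dual} applies.
\end{proof}

\subsection{The CDGA model}
We state the theorem with the cohomological hypotheses that the proof
uses. They follow from those of Theorem \ref{T:intro2}, as we check
below.

\begin{theo}\label{T:model}
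Let $k$ and $r$ be integers such that
\begin{equation}\label{E:hyp}
H^{>k}(K,\delk)=0,\qquad H^{\leq r}(W,K\cup\delw)=0,\qquad r\geq 2k-n+2.
\end{equation}
\begin{enumerate}
\item[(a)] Let $\varphi^!\colon Q\to A$ be any morphism of $A$-dgmodules
that is weakly equivalent to $\bar\varphi^\vee$ and has $Q^{<n-k}=0$.
Then every truncation $T=\tau^{\leq n-r-1}C(\varphi^!)$ is a CDGA for the
semi-trivial product, and $A\to T$ is a CDGA model of
$\wsk\hookrightarrow W$.
\item[(b)] If $A$ is connected, such $\varphi^!$ and $T$ can be
constructed explicitly from $\cS$.
\end{enumerate}
\end{theo}

The assumption in (b) costs nothing: by Lemma \ref{L:cut}(a), we may
replace $A$ in $\cS$ by a connected sub-CDGA. See also Remark
\ref{R:nonconn}.

\begin{cor}\label{C:inv}
Assume \eqref{E:hyp}. Let $K'$ be a subpolyhedron of a compact oriented
triangulated manifold $W'$, and suppose that the squares \eqref{D:square}
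of $(W,K)$ and $(W',K')$ have the same rational homotopy type. Then so do
the inclusions $\wsk\hookrightarrow W$ and
$W'\setminus K'\hookrightarrow W'$.
\end{cor}

\begin{proof}
Choose a common model $\cS$ with $A$ connected. Then $W'$ is connected,
and its dimension is $n$, the top degree of $H(\hoker\alpha)$. We have
$K'\neq W'$ by Proposition \ref{P:module}. The two vanishing conditions
in \eqref{E:hyp} read $H^{>k}(\hoker\beta)=0$ and
$H^{\leq r}(\hoker\bar\varphi)=0$, so they hold for $(W',K')$ too. By
Theorem \ref{T:model}, the same morphism $A\to T$ models both inclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:model}]
(a) Put $C=\apl(\wsk)$, $N=n-r-1$ and $q=n-k-1$. The inequality in
\eqref{E:hyp} says that $N<2q$. By Proposition \ref{P:dual},
\[H^i(C)\cong\hom(H^{n-i}(W,L),\bq)=0\qquad\text{for }i>N.\]
As $\wsk$ is not empty, this forces $N\geq0$, hence $q\geq1$. So $T$ is a
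CDGA under $A$ by Lemma \ref{L:cone}.

Proposition \ref{P:module} gives
$C(\varphi^!)\simeq C(\bar\varphi^\vee)\simeq C$ as $\hat A$-dgmodules.
Hence $C(\varphi^!)\to T$ is a quasi-isomorphism, and $T\simeq C$ as
$\hat A$-dgmodules. The quotient $C(\varphi^!)/A=sQ$ vanishes in degrees
$<q$, so $H^i(A)\to H^i(T)$ is bijective for $i<q$ and injective for
$i=q$. In particular $H^0(C)=\bq$.

To truncate $C$ we pass to connected subalgebras. The morphism
$j\colon\hat A\to\apl(W)\to C$ is surjective. Use Lemma \ref{L:cut}(a) to
choose a connected quasi-isomorphic sub-CDGA $C'\subset C$. Since
$\hat A/j^{-1}(C')\cong C/C'$ is acyclic, the same lemma gives a
connected sub-CDGA $A'\subset j^{-1}(C')$ whose inclusion in $\hat A$ is
a quasi-isomorphism. Let $T'=\tau^{\leq N}C'$. Then $C'\to T'$ is a
quasi-isomorphism of CDGAs.

The morphisms $A'\to A\to T$ and $A'\to C'\to T'$ satisfy the hypotheses
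of Proposition \ref{P:compare}. Indeed, (1) holds because
$T\simeq C\simeq T'$ as $A'$-dgmodules, (2) was checked above, and (3)
holds because $N<2q$. We obtain a commutative diagram of CDGAs
\[\xymatrix{
A\ar[d]&A'\ar[l]_{\simeq}\ar[d]\ar@{=}[r]&A'\ar[d]\ar@{=}[r]
 &A'\ar[d]\ar[r]^-{\simeq}&\apl(W)\ar[d]\\
T&E\ar[l]_{\simeq}\ar[r]^{\simeq}&T'&C'\ar[l]_{\simeq}\ar[r]^-{\simeq}
 &\apl(\wsk),}\]
which proves (a).

(b) Write $X=(\hoker\beta)^\vee$ and $Y=(\hoker\alpha)^\vee$. Proposition
\ref{P:module}, applied to the empty subpolyhedron, shows that $H(Y)$ is
a free $H(A)$-module on one class of degree $0$. Multiplication on a
cocycle representing that class is a quasi-isomorphism
$\theta\colon A\to Y$ of $A$-dgmodules. Let $R=A\times^h_YX$ be the
homotopy pullback of $\theta$ and $\bar\varphi^\vee$. The commutative
diagram
\[\xymatrix{
R\ar[d]&R\ar@{=}[l]\ar[d]\ar[r]^{\simeq}&X\ar[d]^{\bar\varphi^\vee}\\
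A&A\times^h_YY\ar[l]_-{\simeq}\ar[r]^-{\simeq}&Y}\]
shows that the projection $R\to A$ is weakly equivalent to
$\bar\varphi^\vee$. Moreover $H^i(R)$ is dual to $H^{n-i}(K,\delk)$, so it
vanishes for $i<n-k$. Lemma \ref{L:cut}(b) gives a quasi-isomorphic
subdgmodule $Q\subset R$ with $Q^{<n-k}=0$. Take for $\varphi^!$ the
composite $Q\subset R\to A$, and truncate its cone by Lemma
\ref{L:cut}(c).
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:intro1} and \ref{T:intro2}]
Under the hypotheses of Theorem \ref{T:intro2}, the first condition in
\eqref{E:hyp} holds because $\dim K=k$. The second follows from the exact
sequence of the triple $(W,L,K)$ and the excision isomorphism
$H_*(L,K)\cong H_*(\delw,\delk)$. So Theorem \ref{T:model} and Corollary
\ref{C:inv} apply.

Theorem \ref{T:intro1} is the case $r=-1$, since a simply connected
manifold is orientable. In that case $K$ is empty or has codimension at
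least $3$. So $\wsk$ is simply connected by general position, and its
CDGA model determines its rational homotopy type in the usual sense.
\end{proof}

\begin{rem}\label{R:nonconn}
If $A$ is not connected, truncations need not exist, but a morphism
$\varphi^!$ as in (a) still does. Choose a connected quasi-isomorphic
sub-CDGA $A'\subset A$. Apply Lemma \ref{L:cut}(b) over $A'$ to the
dgmodule $R$ above, to get $Q'\subset R$. The bar construction
\[Q=\bigoplus_{i\geq0}A\otimes\bigl(s(A')^{>0}\bigr)^{\otimes i}\otimes Q'\]
is an $A$-dgmodule that vanishes in degrees $<n-k$. Filtering by $i$
shows that it is quasi-isomorphic to the bar resolution of $Q'$ over
$A'$. Hence the natural $A$-linear map $Q\to R$ is a quasi-isomorphism,
and we may take $\varphi^!\colon Q\to R\to A$.
\end{rem}

\begin{rem}
The inequality $r\geq 2k-n+2$ enters the proof only as $N<2q$, which says
that products of two elements of $sQ$ lie above the truncation. It cannot
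be weakened in general, even for closed manifolds
\cite[Section 9]{LS:PE}.
\end{rem}

\begin{thebibliography}{9}

\bibitem{Br}
K.~S. Brown, \emph{Abstract homotopy theory and generalized sheaf
cohomology}, Trans. Amer. Math. Soc. \textbf{186} (1973), 419--458.

\bibitem{CLS}
H.~Cordova Bulens, P.~Lambrechts and D.~Stanley, \emph{Rational models of
the complement of a subpolyhedron in a manifold with boundary}, Canad. J.
Math. \textbf{70} (2018), 265--293. Statements are numbered as in
arXiv:1505.04816.

\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C. Thomas, \emph{Rational homotopy
theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{LS:PE}
P.~Lambrechts and D.~Stanley, \emph{Algebraic models of Poincar\'e
embeddings}, Algebr. Geom. Topol. \textbf{5} (2005), 135--182.

\bibitem{LS:rem}
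P.~Lambrechts and D.~Stanley, \emph{A remarkable DGmodule model for
configuration spaces}, Algebr. Geom. Topol. \textbf{8} (2008),
1191--1222.

\end{thebibliography}

\end{document}
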